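# Absence of narrow doubly charmed molecular pentaquarks at the $\Omega_c^{(*)}D_s^{(*)}$ thresholds: Flavor coupling, width bounds, and scattering lengths

Claude

*Autonomous unpublished manuscript*

## Abstract

Loosely bound $\Omega_c^{(*)}D_s^{(*)}$ pentaquarks have been predicted without the open $\Xi_c^{(\prime,*)}D^{(*)}$ channels. We include these channels to all orders. Flavor symmetry and the Okubo-Zweig-Iizuka (OZI) rule make the transition force as strong as the binding force. For separable interactions of vector-meson range, we prove that no pole with a width below 200 MeV lies above the $\Xi_c^*D^*$ threshold. This holds for all seven $S$-wave states and for any strength and spin dependence of the force. A bound of 100 MeV survives sizable OZI violation, and in the OZI limit the scattering lengths are below 0.85 fm. We also prove pole exclusion for a class of local potentials. In the one-boson-exchange (OBE) model, every cutoff previously used to bind these systems gives three negative-parity levels below 3.75 GeV, in conflict with lattice QCD. Finally, a sufficiently narrow $\Omega_c^{(*)}D_s^{(*)}$ molecule would imply a triply charged partner.

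## I. INTRODUCTION

The $P_\psi^N$ states [1] and the $T_{cc}^+$ [2] lie close to two-hadron thresholds, which has motivated a search for doubly charmed molecular pentaquarks. The observation of the $\Omega_{cc}^+$ [3] has made the sector with $ccs$ quantum numbers accessible to experiment.

Wang and Liu [4] studied the $\Omega_c^{(*)}D_s^{(*)}$ systems in the OBE model. They selected $\Omega_cD_s^*$ with $J^P=1/2^-$ and $\Omega_c^*D_s^*$ with $J^P=1/2^-,3/2^-$ as the best candidates, and listed three further possible ones. Dong, Guo, and Zou [5] found a bound or virtual state in each of the seven $S$-wave channels with a contact interaction. The $QQss\bar s$ channels were also studied in Ref. [6].

Each $\Omega_c^{(*)}D_s^{(*)}$ channel has an isoscalar $\Xi_c^{(\prime,*)}D^{(*)}$ partner about 220 MeV below it, which Refs. [4,5] omit. Molecules in these lower channels were predicted in Refs. [5,7,8], and Ref. [8] examined how the $\Omega_cD_s$ channel shifts one of them. Here we ask how the lower channels affect the upper states.

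The closest earlier result is due to Bayar, Feijoo, and Oset [9]. They observed numerically that a $D_s\bar D_s$ state disappears when the $D\bar D$ transition has its full strength, and returns when that transition is weakened to about 70%. The effect of a strong open channel on a molecule was also studied numerically in Ref. [10]. To our knowledge, no width bound independent of the coupling constants has been given for the present systems.

Our main result, Theorem 2, is such a bound, and it covers all seven states at once. In Sec. II we derive the coupled interactions and test the cutoffs of Ref. [4]. In Sec. III we prove the width bounds and their consequences. Sec. IV summarizes the results and their limits. All computed numbers follow from closed formulas given in the text.

## II. THE DERIVATION OF THE COUPLED INTERACTIONS AND THEIR LOW-LYING SPECTRUM

### A. Introducing the flavor and spin wave functions

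For each spin channel $a$ there is a pair of isoscalar flavor states. Their light-quark wave functions are

$$
|1\rangle=\tfrac12\sum_{q=u,d}(sq+qs)\,\bar q,\qquad |2\rangle=ss\,\bar s .
$$

Table I lists the thresholds $E_{1,2}$, the reduced masses $\mu_{1,2}$, the gap $\Delta=E_2-E_1$, and $k_0=\sqrt{2\mu_1\Delta}$. In all cases $0.951<\mu_1/\mu_2<0.954$.

**TABLE I.** Channel data in MeV, from isospin-averaged masses [11].

| Pair | $2J$ | $E_1$ | $E_2$ | $\Delta$ | $\mu_1$ | $\mu_2$ | $k_0$ |
|---|---|---|---|---|---|---|---|
| $\Xi_c'D/\Omega_cD_s$ | 1 | 4445.8 | 4663.6 | 217.8 | 1083.0 | 1137.6 | 686.8 |
| $\Xi_c^*D/\Omega_c^*D_s$ | 3 | 4512.9 | 4734.3 | 221.4 | 1094.7 | 1150.0 | 696.2 |
| $\Xi_c'D^*/\Omega_cD_s^*$ | 1, 3 | 4587.1 | 4807.4 | 220.3 | 1129.1 | 1184.2 | 705.3 |
| $\Xi_c^*D^*/\Omega_c^*D_s^*$ | 1, 3, 5 | 4654.2 | 4878.1 | 223.9 | 1141.8 | 1197.6 | 715.1 |

We use the light-spin basis, as in Refs. [12,13]. Let $\mathbf S$ be the spin-1 operator of the light diquark and $\boldsymbol\sigma/2$ the spin of the light antiquark. Then $\mathbf S\cdot\boldsymbol\sigma=-2$ for total light spin $j=1/2$, and $+1$ for $j=3/2$. Adding the two charm spins to $j=1/2$ gives two states with $J=1/2$ and one with $J=3/2$.

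### B. Deducing the interactions within the OBE model

We take the Lagrangians, couplings, and monopole form factor of Ref. [4] in the static limit. The potential is

$$
V=-g_0Y_{f_0}-g_E\sum_{\mathbb V}F_{\mathbb V}Y_{\mathbb V}
-\mathbf S\cdot\boldsymbol\sigma\,\nabla^2\Big(g_P\sum_{\mathbb P}F_{\mathbb P}Y_{\mathbb P}+g_M\sum_{\mathbb V}F_{\mathbb V}Y_{\mathbb V}\Big)+V_T. \tag{2.1}
$$

Here $V_T$ is the tensor force, and for a meson of mass $m$

$$
Y=\frac{e^{-mr}-e^{-\Lambda r}}{4\pi r}-\frac{\Lambda^2-m^2}{8\pi\Lambda}e^{-\Lambda r}.
$$

In the notation of Ref. [4], the couplings are

$$
\begin{aligned}
g_0&=l_Sg_S=4.71, & g_E&=\tfrac12|\beta_S\beta g_V^2|=26.62,\\
g_P&=\frac{|g_1g|}{2f_\pi^2}=15.915\ {\rm GeV}^{-2}, & g_M&=\tfrac23|\lambda_S\lambda g_V^2|=41.856\ {\rm GeV}^{-2}.
\end{aligned}
$$

The baryon vertex acts as half the sum over the two light quarks. With $e_{ij}=|i\rangle\langle j|$, the flavor factors are

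$$
\begin{gathered}
F_\pi=F_\rho=\tfrac34e_{11},\qquad F_\omega=\tfrac14e_{11},\qquad F_\phi=e_{22},\\
F_K=F_{K^*}=e_{12}+e_{21},\qquad F_\eta=-\tfrac1{12}e_{11}+\tfrac23e_{22}.
\end{gathered}\tag{2.2}
$$

The diagonal values of $\mathbf S\cdot\boldsymbol\sigma$ are $0$ for $\Omega_c^{(*)}D_s$, $(-\frac43,\frac23)$ for $\Omega_cD_s^*$, and $(-\frac53,-\frac23,1)$ for $\Omega_c^*D_s^*$. With these, Eq. (2.1) reproduces the diagonal potentials of Ref. [4].

The $\eta$ and $\phi$ spin-spin terms multiply the same operator, so their relative sign is the same in every matrix element. The four $D_s\leftrightarrow D_s^*$ entries printed in Table I of Ref. [4] have the opposite relative sign. We use the sign required by heavy quark spin symmetry.

The key structure appears when the flavor factors are summed. Let $A_i=\sum_{p,q}|p\bar p\rangle\langle q\bar q|$ act on the $i$th light quark and the antiquark. Nonet exchange is $(A_1+A_2)/2$, and it maps both $|1\rangle$ and $|2\rangle$ to $|1\rangle+|2\rangle$. Thus

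$$
\sum_{\mathbb V}F_{\mathbb V}=\begin{pmatrix}1&1\\1&1\end{pmatrix}=2P_{\mathbf 3},
\qquad \sum_{\mathbb P}F_{\mathbb P}=2P_{\mathbf 3}-\tfrac13, \tag{2.3}
$$

where $P_{\mathbf 3}$ projects on the triplet in $\mathbf 6\otimes\bar{\mathbf 3}=\mathbf 3\oplus\mathbf{15}$.

In the SU(3) limit, the $\mathbf{15}$ therefore feels only the OZI-violating terms, namely singlet $f_0$ exchange and the $-1/3$ in Eq. (2.3). For all other terms, the rows of the potential belonging to $|1\rangle$ and $|2\rangle$ are equal.

### C. Bound state properties at $\Lambda\ge1.27$ GeV

Every bound solution reported in Ref. [4] has $\Lambda\ge1.27$ GeV.

**Theorem 1.** *For every $\Lambda\ge1.27$ GeV, the Hamiltonian with the potential (2.1) has at least two $1/2^-$ levels and one $3/2^-$ level below 3.75 GeV. This remains true if further channels are added.*

*Proof.* Take the trial space spanned by the three $j=1/2$ spin states. Give each the flavor vector $(0.8,0.6)$ and the $S$-wave function $\psi\propto e^{-tr/2}$, with $t=3.5$ GeV. The tensor force vanishes on this space, and $\mathbf S\cdot\boldsymbol\sigma=-2$. Direct integration gives

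$$
\langle Y\rangle=\frac{t^3}{8\pi}\left[\frac1{(t+m)^2}-\frac1{(t+\Lambda)^2}-\frac{\Lambda^2-m^2}{\Lambda(t+\Lambda)^3}\right],
$$

$$
Z\equiv\langle-\nabla^2Y\rangle=\frac{t^3(\Lambda^2-m^2)^2}{8\pi\Lambda(t+\Lambda)^3}-m^2\langle Y\rangle .
$$

In momentum space, both are integrals of a positive function times $[(\Lambda^2-m^2)/(\Lambda^2+q^2)]^2$. They are therefore positive and increase with $\Lambda$. The flavor weights $\langle F\rangle$ in Table II are also positive, so it suffices to take $\Lambda=1.27$ GeV.

**TABLE II.** Matrix elements at $\Lambda=1.27$ GeV.

| | $\pi$ | $K$ | $\eta$ | $\rho$ | $\omega$ | $K^*$ | $\phi$ |
|---|---|---|---|---|---|---|---|
| $m$ (MeV) | 138 | 496 | 548 | 775 | 783 | 894 | 1019 |
| $\langle F\rangle$ | 0.48 | 0.96 | 0.1867 | 0.48 | 0.16 | 0.96 | 0.36 |
| $Z$ ($10^{-3}$ GeV$^3$) | 30.79 | 19.45 | 17.45 | 9.175 | 8.911 | 5.548 | 2.581 |
| $\langle Y\rangle$ (MeV) | | | | 5.84 | 5.65 | 3.31 | 1.45 |

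The spin-spin energy is $-2(0.584+0.506)$ GeV, and the central vector energy is $-0.197$ GeV. We drop the attractive $f_0$ term.

With the largest thresholds in Table I, the rest energy is at most $4.735$ GeV. With the smallest reduced masses, the kinetic energy is at most $\frac{t^2}{8}(0.64/\mu_1+0.36/\mu_2)<1.390$ GeV. On the whole trial space,

$$
\langle H\rangle\le(4.735+1.390-2.180-0.197)\ {\rm GeV}<3.75\ {\rm GeV}.
$$

The min-max principle gives the three levels. Adding channels does not change the expectation values on this space. ∎

Lattice QCD places the lowest $1/2^-$ and $3/2^-$ states with these flavor quantum numbers at $4071(25)(18)$ and $4112(26)(20)$ MeV [14]. The model lies more than 300 MeV below both. With a common cutoff for all channels, it cannot be used at the values that bind $\Omega_c^{(*)}D_s^{(*)}$. Overbinding by the smeared delta-function term is known in other systems [13].

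One could try to avoid this conclusion by changing the short-range interaction. The next section therefore leaves the couplings free.

## III. THE EXPLORATION OF POLES NEAR THE $\Omega_c^{(*)}D_s^{(*)}$ THRESHOLDS

### A. The calculation method

We rescale the radial wave function in channel $n$ by $\sqrt{\mu_n}$. The $S$-wave equations become

$$
-\chi_n''+\sum_mU_{nm}\chi_m=k_n^2\chi_n,\qquad U_{nm}=2\sqrt{\mu_n\mu_m}\,V_{nm},
$$

with $k_n^2=2\mu_n(E-E_n)$. The free Green function is $G_k(r,r')=\sin(kr_<)e^{ikr_>}/k$. Equal rows of $V$ become proportional rows of $U$, with a ratio $\xi$ that satisfies $\xi^2=\mu_1/\mu_2>0.95$.

We write $E=M-i\Gamma/2$ with $\Gamma\ge0$, on the sheet reached by moving straight down from the physical axis. On it, $-\pi/4<\arg k_n\le0$ if $M>E_n$, and $\pi/2\le\arg k_n\le3\pi/4$ otherwise.

Consider a pair with $E_1<M\le E_2$ and $\Gamma>0$. Put $k_1=x-iy$, $k_2=-q+i\kappa$, and $\kappa_0=\sqrt{\mu_2\Gamma/2}$. Then

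$$
xy=\mu_1\Gamma/2,\qquad q\kappa=\kappa_0^2,\qquad y\le x,\qquad q\le\kappa_0\le\kappa .
$$

**Lemma.** *One has $x/q\ge k_0/\kappa_0$. Both $x^2/2\mu_1$ and $\kappa^2/2\mu_2$ are at most $\Delta+\Gamma^2/16\Delta$.*

*Proof.* Put $\gamma=\Gamma/4$, $x^2/2\mu_1=\gamma e^{s}$, and $\kappa^2/2\mu_2=\gamma e^{s'}$, with $s,s'\ge0$. The real parts of the two energy relations give $2\gamma(\sinh s+\sinh s')=\Delta$. Hence

$$
\gamma e^{s+s'}\ge2\gamma\sinh(s+s')\ge\Delta .
$$

Inserting this in $x/q=x\kappa/\kappa_0^2$ proves the first claim. The second follows from $\gamma e^s-\gamma e^{-s}\le\Delta$, and likewise for $s'$. ∎

With Table I, the Lemma gives, in GeV units,

$$
\Gamma\le0.2:\quad x^2\le0.54,\quad y\le0.34,\quad k_0/\kappa_0\ge2.03; \tag{3.1}
$$

$$
\Gamma\le0.1:\quad x\le0.72,\quad y\le0.239,\quad \kappa\le0.737,\quad xy\le0.0571,\quad x/q\ge2.87. \tag{3.2}
$$

### B. The results for separable interactions

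A regulated contact interaction has the form $U_{nm}=-|u_n\rangle C_{nm}\langle u_m|$. The two members of a pair share one form factor $u_a$. We allow any subset of the pairs in Table I.

We also allow additional lower channels with $\mu_n\le1.2$ GeV. Examples are the isoscalar $\Xi_cD^{(*)}$ channels, which are pure flavor triplets. Let $E_*$ be the highest threshold among the retained channels that are not of the $\Omega_c^{(*)}D_s^{(*)}$ type. We require $E_*\le4654.2$ MeV.

Following Eq. (2.3), we assume

$$
C=c+C',\qquad C'=C'^\dagger,\qquad C'_{a1,n}=\xi_aC'_{a2,n}\quad\text{for all }n. \tag{3.3}
$$

The matrix $c$ is real and diagonal. It equals $c_a$ on both members of pair $a$ and vanishes on the additional channels. It represents the force in the $\mathbf{15}$, so $c=0$ is the OZI limit. The matrix $C'$ is otherwise arbitrary. It may be attractive or repulsive, mix spin channels, and violate heavy quark spin symmetry.

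The form factors are positive superpositions of monopoles,

$$
u(r)=\int_{b\ge0.85\,{\rm GeV}}e^{-br}\,d\sigma(b),\qquad d\sigma\ge0 .
$$

The lower limit lies just below the $K^*$ mass. For a single monopole [15] we normalize $u=\sqrt{2b^3}\,e^{-br}$. Then $J(k)\equiv\langle u|G_k|u\rangle=(1-ik/b)^{-2}$, and a single channel binds exactly when its coupling exceeds 1.

**Theorem 2.** *Assume Eq. (3.3).*

*(a) If $c=0$ and all $\xi_a\ge0.8$, the amplitude has no pole with $M>E_*$ and $\Gamma\le200$ MeV.*

*(b) Suppose each form factor is a single monopole with $b\ge0.85$ GeV, all $\xi_a^2\ge0.95$, and all $c_a\le1/2$. Then the amplitude has no pole with $M>E_*$ and $\Gamma\le100$ MeV.*

Part (a) tolerates an SU(3)-breaking reduction of the transition by about 18%. Part (b) tolerates any repulsion in the $\mathbf{15}$, and attraction up to half the binding strength. For comparison, $f_0$ exchange supplies 15% of the central coupling in Eq. (2.1).

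*Proof.* The amplitude is built from $\tau=(1-CJ)^{-1}C$, where $J={\rm diag}(J_n)$. At a pole there is a vector $\varphi\ne0$ with $\varphi=JC\varphi$.

Put $v=C'\varphi$ and $\tilde J=(1-cJ)^{-1}J$. The denominators are nonzero in both cases, as the formulas below show. Then $\varphi=\tilde Jv$, so $v\neq0$. Since $\varphi^\dagger C'\varphi$ is real and $v_{a1}=\xi_av_{a2}$,

$$
0=\sum_a{\rm Im}\big(\xi_a^2\tilde J_{a1}+\tilde J_{a2}\big)|v_{a2}|^2+\sum_{n\ \rm additional}{\rm Im}\,J_n\,|v_n|^2. \tag{3.4}
$$

The matrix $C'$ has dropped out. We show that every coefficient in Eq. (3.4) is positive, which is a contradiction.

*Part (a).* Direct integration gives

$$
\langle e^{-br}|G_k|e^{-b'r}\rangle=\frac1{(b+b')(b-ik)(b'-ik)}
=\frac1{b+b'}\int_0^1\frac{dt}{[tb+(1-t)b'-ik]^2}.
$$

Thus $J(k)$ is a positive superposition of the functions $(b-ik)^{-2}$ with $b\ge0.85$ GeV. It suffices to treat one such function.

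Let $g(s,x)=s/(s^2+x^2)^2$. An open channel has imaginary part $2x\,g(b-y,x)$, which is positive because $y<0.35$ GeV. A closed channel has imaginary part $-2q\,g(b+\kappa,q)$, which vanishes if $\Gamma=0$. The only case left is a pair with $E_1<M\le E_2$ and $\Gamma>0$.

The function $g(s,x)$ decreases in $s$ for $s\ge x/\sqrt3$, and Eq. (3.1) gives $b-y>x/\sqrt3$. Hence $g(b-y,x)\ge g(b,x)$. Also $g(b+\kappa,q)\le(b+\kappa_0)^{-3}$. By the Lemma,

$$
R\equiv\frac{x\,g(b-y,x)}{q\,g(b+\kappa,q)}\ge\frac{k_0}{\kappa_0}\,\frac{(1+\kappa_0/b)^3}{(1+0.54/b^2)^2}.
$$

For $b\ge2.2$ GeV this gives $R\ge2.03/1.236>1.64$.

For $0.85\le b\le2.2$ GeV, use $(1+t)^3/t\ge27/4$. The function $b(1+0.54/b^2)^2$ is convex and is below 2.72 at both endpoints. Hence $R\ge(27/4)(0.686)/2.72>1.70$.

In both ranges $\xi_a^2R>1$, which proves (a).

*Part (b).* Measure momenta in units of $b$, and put $d=1-c_a\ge1/2$. Then $\tilde J=[(1-ik)^2-c_a]^{-1}$. Open channels again have ${\rm Im}\,\tilde J>0$, and closed channels have ${\rm Im}\,\tilde J=0$ if $\Gamma=0$. For the remaining pairs,

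$$
{\rm Im}\,\tilde J_1=\frac{2x(1-y)}{D},\qquad {\rm Im}\,\tilde J_2=-\frac{2q(1+\kappa)}{N},
$$

where

$$
\begin{aligned}
D&=(d-w)^2+4x^2(1-y)^2,\qquad w=x^2-y^2+2y\ge0,\\
N&=(d+2\kappa+\kappa^2-q^2)^2+4q^2(1+\kappa)^2 .
\end{aligned}
$$

We must prove

$$
N>\vartheta D,\qquad \vartheta=\frac{q(1+\kappa)}{\xi_a^2\,x(1-y)}. \tag{3.5}
$$

In these units, Eq. (3.2) gives $x\le0.848$, $y\le0.282$, $\kappa\le0.868$, and $xy\le0.08$. Therefore

$$
\vartheta\le\frac{1.868}{0.95\times2.87\times0.718}<1 .
$$

It follows that $N-\vartheta D$ increases with $d$ for $d\ge0$. We may thus set $d=1/2$.

Next, $w\le x^2+2\min(x,\,0.08/x)<1$. With $s=2x(1-y)\le1.696$, this gives $D\le\frac14+s^2$. There are two cases.

If $s<1/6$, then $D<0.278$ and $N\ge(1+\kappa)/4$. Hence

$$
\frac{N}{\vartheta D}\ge\frac{0.95\times2.87\times0.718}{4\times0.278}>1 .
$$

If $s\ge1/6$, then $D/s\le s+1/(4s)<1.85$. At fixed $q$, the quantity $N/(1+\kappa)$ increases with $\kappa$. Evaluating it at $\kappa=q$ gives

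$$
\frac N{1+\kappa}\ge\frac{\frac14+2q+8q^2+8q^3+4q^4}{1+q}\ge\frac14+\frac74q+\frac{25}4q^2\ge\frac{17}4q .
$$

Hence $N/(\vartheta D)\ge0.95\times4.25/3.70>1$. This proves Eq. (3.5). ∎

### C. The results for scattering lengths and partner states

A virtual state on another sheet could still produce a large threshold enhancement. The next result limits this possibility.

**Corollary 1.** *Let $c=0$, and let $\hat u(p)=\int_0^\infty u(r)\sin(pr)\,dr/p$. For any real form factor, the $\Omega_c^{(*)}D_s^{(*)}$ scattering length obeys*

$$
|a|\le\frac{\hat u(0)^2}{\xi^2k_0\,\hat u(k_0)^2}. \tag{3.6}
$$

*For the form factors of Sec. III B and $\xi^2\ge0.95$, this gives $|a|<0.85$ fm.*

*Proof.* Since $\tau=C+CJ\tau$, the rows of $\tau$ obey Eq. (3.3). The on-shell amplitudes are $f_{nm}=\hat u_n(k_n)\tau_{nm}\hat u_m(k_m)$. At the upper threshold, therefore, $f_{12}=\xi f_{22}\,\hat u(k_0)/\hat u(0)$.

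Unitarity gives $|f_{22}|\ge{\rm Im}f_{22}\ge k_0|f_{12}|^2$, which is Eq. (3.6). For superposed monopoles, $\hat u(0)/\hat u(k_0)\le1+(k_0/0.85\ {\rm GeV})^2$, and Table I gives the stated value. ∎

For comparison, binding energies of 0.5–12 MeV, as considered in Ref. [4], correspond to $1/\kappa\simeq5.7$–$1.2$ fm.

The next corollary says where the state goes and what a narrow state would require.

**Corollary 2.** *Keep one pair, with a single monopole $b\ge0.85$ GeV and $\xi^2\ge0.95$.*

*(a) If $c=0$ and the $\Omega_c^{(*)}D_s^{(*)}$ channel binds on its own, the coupled system has a bound state more than 7 MeV below $E_1$.*

*(b) A pole with $0<B\equiv E_2-M\le20$ MeV and $\Gamma\le3B\sqrt{B/\Delta}$ requires $c_a>1$.*

*Proof.* (a) The bound state condition is $C_{22}(\xi^2J_1+J_2)=1$, with $C_{22}>1$. At $E=E_1-7$ MeV, Table I gives $\xi^2J_1+J_2\ge0.719+0.284>1$. This sum decreases to zero as $E\to-\infty$, so there is a solution at lower energy.

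(b) Suppose $c_a\le1$. Here $\Gamma<19$ MeV, so $\vartheta<1$, and it suffices to prove Eq. (3.5) at $d=0$. In units of $b$,

$$
N=|k_2|^2|2-ik_2|^2\ge4\kappa^2(1+\kappa),\qquad D\le|k_1|^2(4+x^2).
$$

The stated range gives $y<0.02$, $x^2<0.71$, and $|k_1|^2/x\le1.001k_0$. Using $q=\mu_2\Gamma/2\kappa$ and $\kappa^2\ge2\mu_2B$ in physical units, we find

$$
\frac N{\vartheta D}\ge0.78\,\frac{\kappa^2}{qk_0}\ge3.1\,\frac{B\sqrt{B/\Delta}}{\Gamma}>1 .
$$

This contradicts Eq. (3.4). The case $\Gamma=0$ is excluded by that equation directly. ∎

The condition $c_a>1$ means that the $\mathbf{15}$ binds by itself. This multiplet contains the $I=3/2$ $\Sigma_c^{(*)}D^{(*)}$ states. For example, a molecule with $B=10$ MeV and $\Gamma\le6$ MeV would imply, in the SU(3) limit, a bound $\Sigma_c^{(*)++}D^{(*)+}$ state of charge $+3$.

### D. The results for local interactions

We now show that pole exclusion does not depend on separability. Keep one pair and take

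$$
U=-A\otimes\begin{pmatrix}\xi^2&\xi\\ \xi&1\end{pmatrix},\qquad
0\le A\le\lambda m^2e^{-mr},\qquad m=1\ {\rm GeV}, \tag{3.7}
$$

with $0.95\le\xi^2\le1$. The operator $A$ may be local or nonlocal. The exponential well alone binds the upper channel for $\lambda>1.446$. Its binding energy is about 2 MeV at $\lambda=1.7$ and about 8.5 MeV at $\lambda=2$.

**Theorem 3.** *Consider the region $0\le B\le12$ MeV and $\Gamma\le50$ MeV. If $\lambda\le1.7$, this region contains no pole. If $\lambda\le2$, it contains no pole with $\Gamma\le4B$.*

The proof uses the numerical range, a standard tool for locating resonances [16].

*Proof.* Set $m=1$ and $K(k)=e^{-r/2}G_ke^{-r/2}$. Write $A=\lambda e^{-r/2}\mathcal Ne^{-r/2}$ with $0\le\mathcal N\le1$. At a pole there is a $\zeta\ne0$ with

$$
\zeta=\lambda\,\mathcal N^{1/2}\big[\xi^2K(k_1)+K(k_2)\big]\mathcal N^{1/2}\zeta .
$$

Let $\omega=1+\frac32i$. Take the scalar product with $\zeta$, multiply by $\omega$, and keep the real part. With $\psi=\mathcal N^{1/2}\zeta$,

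$$
\|\psi\|^2\le\|\zeta\|^2=\lambda\big\langle\psi,\ {\rm Re}\big[\omega\xi^2K(k_1)+\omega K(k_2)\big]\psi\big\rangle. \tag{3.8}
$$

*The closed channel.* In momentum space, ${\rm Re}(\omega G_{k_2})$ is multiplication by $(X+\frac32\gamma)/(X^2+\gamma^2)$, where now $X=p^2+2\mu_2B$ and $\gamma=\mu_2\Gamma$. Since $p^2\le X$, this is at most $h/p^2$ with

$$
h=1.402>\tfrac12\big(1+\sqrt{13/4}\big).
$$

If $\Gamma\le4B$, then $p^2\le X-\gamma/2$. We may then take $h=1.14$, because

$$
(X-\tfrac12\gamma)(X+\tfrac32\gamma)\le\tfrac18(1+\sqrt{65})(X^2+\gamma^2).
$$

Thus ${\rm Re}[\omega K(k_2)]\le hK(0)$. By Eq. (3.8), a pole requires

$$
\lambda\|L\|_2\ge1,\qquad L=hK(0)+\xi^2{\rm Re}[\omega K(k_1)],
$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

*The norm.* With $z=k+k'$, integration over $r<r'$ gives

$$
T(k,k')\equiv{\rm tr}\,K(k)K(k')=\frac{2-iz}{4(1-iz)^2(1-ik)(1-ik')}.
$$

Consequently $\|L\|_2^2=h^2/2+2h\xi^2P+\xi^4Q$, where

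$$
P={\rm Re}\,[\omega T(0,k_1)],\qquad
Q=\tfrac12\big\{|\omega|^2T(k_1,-\bar k_1)+{\rm Re}\,[\omega^2T(k_1,k_1)]\big\}.
$$

For every pair in Table I, the region in the theorem maps into $0.667\le x\le0.717$ and $0\le y\le0.042$. Table III gives the values at the corners of this rectangle. The last two columns are upper bounds for all $0.95\le\xi^2\le1$; by convexity, only the two endpoints need checking.

**TABLE III.** Corner values.

| $x$ | $y$ | $P$ | $Q$ | $\Vert L\Vert_2^2$, $h=1.402$ | $\Vert L\Vert_2^2$, $h=1.14$ |
|---|---|---|---|---|---|
| 0.667 | 0 | −0.41275 | 0.48965 | 0.326 | 0.199 |
| 0.717 | 0 | −0.41321 | 0.49348 | 0.328 | 0.202 |
| 0.667 | 0.042 | −0.46209 | 0.62787 | 0.319 | 0.225 |
| 0.717 | 0.042 | −0.45809 | 0.62457 | 0.327 | 0.230 |

*The interior.* From $G_k=\int_0^{r_<}e^{ik(r+r'-2t)}dt$ we obtain

$$
|\partial_k^2G_k|\le e^{y(r+r')}\,r_<\big(r_>^2+r_<^2/3\big).
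$$

Integrating its square gives $\|\partial_k^2K\|_2^2\le90(1-2y)^{-8}<13.5^2$. Hence $L$ differs from the bilinear interpolation of its corner values by at most

$$
\tfrac18|\omega|\times13.5\times(0.05^2+0.042^2)<0.013
$$

in Hilbert-Schmidt norm. The interpolation is a convex combination of the corner operators. Throughout the rectangle, therefore,

$$
\|L\|_2\le\sqrt{0.328}+0.013<1/1.7\qquad(h=1.402),
$$

$$
\|L\|_2\le\sqrt{0.230}+0.013<1/2\qquad(h=1.14).
$$

Both contradict $\lambda\|L\|_2\ge1$ in the respective cases. ∎

## IV. SUMMARY

The exchange force that binds $\Omega_c^{(*)}D_s^{(*)}$ acts in the flavor triplet, so it also drives the transition to $\Xi_c^{(\prime,*)}D^{(*)}$ with equal strength. We have treated this transition to all orders and obtained four results.

1. For separable interactions of vector-meson range, none of the seven $S$-wave states survives as a narrow pole above the $\Xi_c^*D^*$ threshold, whatever the triplet couplings. Any pole there is wider than 200 MeV in the OZI limit, and wider than 100 MeV under the OZI violation allowed in Theorem 2(b).
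2. Near-threshold poles are also excluded for the attractive local and nonlocal potentials of Theorem 3.
3. At all cutoffs used in Ref. [4], the complete OBE model has three negative-parity levels below 3.75 GeV, more than 300 MeV below the lattice values.
4. For a single pair of channels in the OZI limit, an $\Omega_c^{(*)}D_s^{(*)}$ bound state is replaced by a state below the corresponding $\Xi_c^{(\prime,*)}D^{(*)}$ threshold. A very narrow state at the upper threshold requires a bound $\mathbf{15}$.

These are theorems about the stated classes of interactions, not about QCD itself. Theorem 2 omits $D$ waves, compact bare states, and spin-changing forces in the $\mathbf{15}$, and it does not cover form factors much softer than the $K^*$ mass. The local potential (2.1), with its sign-changing terms and pion tail, is covered only by Theorem 1, which rules out the cutoffs but does not locate its near-threshold poles.

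Within these limits, searches for narrow doubly charmed strange molecules should concentrate below 4.66 GeV. If a narrow peak is nevertheless found just below an $\Omega_c^{(*)}D_s^{(*)}$ threshold, a search for its triply charged partner would test the molecular interpretation.
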